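# The Order Barrier for A-Stable Multirate and Partitioned Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multirate and splitting methods save work by treating the processes in a differential equation separately. When several processes are stiff, stability is often improved by adding implicit stages that couple all of them, and these stages are expensive. For methods that see only the full right-hand side, the Daniel–Moore theorem says that $k$ implicit stages allow order at most $2k$ under A-stability. It does not say what can be gained from additional solves with the individual processes.

We prove that the gain is exactly two orders. Consider $N\ge2$ dissipative processes and a one-step or multistep method with $k$ fully coupled implicit stages. The method may also use any finite number of implicit solves and exact flows of subsystems of up to $N-1$ processes, combined with arbitrary weights. If it is A-stable, its order is at most $2k+2$. For every $k$ we construct a method of order $2k+2$ that is contractive on all linear dissipative splittings. In particular, one backward Euler solve and one Strang splitting step suffice for an A-stable method of order four.

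## 1. Introduction

We consider an ordinary differential equation driven by $N\ge 2$ processes,
$$
y'=f_1(y)+\dots+f_N(y),\qquad y(t_0)=y_0. \tag{1.1}
$$
In multirate integration $N=2$, with $f_1$ fast and $f_2$ slow. In other applications the terms represent physical effects or space directions. An implicit equation involving only some of the terms is usually much cheaper than one involving all of them.

The multirate infinitesimal methods of Knoth and Wolke [12] and Wensch, Knoth and Galant [22] advance the fast process by a differential equation with slow forcing. Sandu [16] used the GARK framework [17] to build the MRI-GARK family, which includes decoupled implicit methods of order up to four. He found that their stability deteriorates as the fast spectrum approaches the imaginary axis, and proposed coupled implicit stages as a remedy. Such methods were developed in [14, 15]. This raises the question of how much coupling an unconditionally stable method of a given order must contain.

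Two classical barriers are closest to this question.

The first is Dahlquist's barrier [6] and its extension conjectured by Daniel and Moore [7] and proved by Wanner, Hairer and Nørsett [21]. An A-stable method whose characteristic equation has $k$ poles has order at most $2k$. This result counts every implicit solve, cheap or expensive, and does not cover exact subflows.

The second is the barrier of Sheng [19], Suzuki [20], and Goldman and Kaper [9]. Splitting formulas with nonnegative steps and weights have order at most two; see [18] for rational formulas and [1] for effective order. Its hypothesis concerns the signs of the coefficients. It does not decide whether extrapolation, polynomial forcing, multistep memory, or a few coupled stages can produce stable methods of high order.

We prove that the maximal order of an A-stable partitioned method with $k$ fully coupled stages is
$$
p=2k+2,
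$$
however much work is done on proper subsystems. Thus order $p$ requires exactly $\lceil p/2\rceil-1$ fully coupled stages per step.

The upper bound has two ingredients. First, stability and classical order together force accuracy on every slow mode of the full system, even when the individual processes are arbitrarily stiff. The mechanism is the boundary rigidity behind the Burns–Krantz theorem [3]. Second, on a suitable transport problem, subsystem operations carry information only a bounded distance per step. A zero count in the spirit of order stars [21], and of the stencil barriers in [5, 11], then bounds the accuracy. The optimal methods combine Galerkin coupling in time [4, 13] with the wave variables of digital filter theory [8].

Section 2 defines the methods and states the main theorem. Section 3 derives the order conditions forced by stability, and Section 4 proves the barrier. Section 5 constructs the optimal methods, and Section 6 concludes.

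## 2. Partitioned Methods with Coupled Stages

For a step size $H$, consider the linear test problem
$$
y'=\sum_{\nu=1}^N J_\nu y,\qquad Z_\nu:=HJ_\nu\in\mathbb C^{d\times d},\qquad \mathbf Z:=(Z_1,\dots,Z_N),\qquad Z:=\sum_\nu Z_\nu .
$$
A matrix is *dissipative* if its Hermitian part is negative semidefinite, and *strictly dissipative* if that part is negative definite. Let $\mathcal D_d$ be the open convex set of $N$-tuples of strictly dissipative $d\times d$ matrices. Its closure consists of the dissipative tuples.

**Definition 2.1 (Subsystem functions).** A *subsystem function omitting $\nu$* assigns, for each $d$, a $d\times d$ matrix to the tuple $(Z_j)_{j\ne\nu}$. It is holomorphic on an open set containing all dissipative tuples. It respects direct sums and simultaneous similarities whenever the values involved are defined.

A *decoupled operator* is a block matrix whose blocks are finite sums of finite products of subsystem functions. Different factors may omit different indices.

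Examples of subsystem functions are $Z_j$, $e^{cZ_j}$ and the functions $\varphi_l(cZ_j)$ of exponential integration for any $c\in\mathbb C$, and $(I-cZ_j)^{-1}$ for $\operatorname{Re}c>0$. In each, $Z_j$ may be replaced by a sum of at most $N-1$ of the matrices.

**Definition 2.2 (Partitioned methods).** A partitioned method carries a vector $y^{[n]}\in(\mathbb C^d)^r$. On the test problem it computes block vectors $X_i$ by
$$
X_0=y^{[n]},\qquad D_iX_i=\sum_{j<i}C_{ij}X_j\quad(1\le i\le m),\qquad y^{[n+1]}=X_m. \tag{2.1}
$$
The $C_{ij}$ are decoupled operators. Each $D_i$ is invertible at $\mathbf Z=0$ and has the form
$$
D_i=F_{i0}+F_{i1}\,(I_{k_i}\otimes Z_\nu)\,F_{i2} \tag{2.2}
$$
for some $\nu=\nu(i)$, where $F_{i0},F_{i1},F_{i2}$ are block matrices of subsystem functions omitting $\nu$. The *number of coupled stages* is $k=\sum_i k_i$.

An implicit system that omits a process is therefore free. Any other implicit system, of any size, is charged only for the number of times one chosen process is evaluated in it.

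**Example 2.3 (Standard methods).** The explicit and decoupled implicit MRI-GARK methods of [16] have $k=0$. So do splitting, ADI and approximate factorization methods, and their extrapolations. A coupled block of a two-way multirate GARK method contributes at most its number of slow stages, whatever the number of fast steps. The predictor-corrector MRI-GARK methods of [15] have one coupled stage per implicit predictor stage. Each application of $(I-cZ)^{-1}$ contributes one.

Let $Q(\mathbf Z)=\prod_i\det D_i$. Where $Q\neq0$, the step is $y^{[n+1]}=M(\mathbf Z)y^{[n]}$. Define
$$
\chi(\zeta;\mathbf Z):=Q(\mathbf Z)\det\bigl(\zeta I-M(\mathbf Z)\bigr). \tag{2.3}
$$
This is the determinant of the stage equations together with $\zeta X_0-X_m=0$. Hence $\chi$ is a polynomial in $\zeta$ and in the entries of the subsystem functions. By Cramer's rule, the entries of $QM$ are polynomials in those entries too. In particular, $\chi$ is holomorphic near every dissipative tuple. It is invariant under similarity and multiplicative under direct sums. Also $M(0)=V\otimes I$ for an $r\times r$ matrix $V$.

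**Definition 2.4 (Order).** The method has order $p\ge1$ if $1$ is an algebraically simple eigenvalue of $V$ and there is a column $S$ of $r$ noncommutative polynomials, with $S(0)\ne0$, such that for every $d$
$$
M(\mathbf Z)S(\mathbf Z)=S(\mathbf Z)e^{Z}+O(\|\mathbf Z\|^{p+1}). \tag{2.4}
$$

Here $S$ is the starting procedure. For one-step methods, $S=I$ gives the usual order on linear problems, and a general $S$ gives effective order.

**Definition 2.5 (A-stability).** The method is A-stable if $Q\ne0$ and the spectral radius satisfies $\rho(M)\le1$ on $\mathcal D_d$, for every $d$.

**Theorem 2.6 (Maximal order).** *Let $N\ge2$ and $k\ge0$. Every A-stable partitioned method with $k$ coupled stages has order at most $2k+2$. This order is attained.*

The upper bound uses stability only in dimensions $N$ and $N+1$. Stability in dimension $N+1$ implies it in dimension $N$, by taking direct sums.

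## 3. Order Conditions Forced by Stability

### 3.1. Principal eigenvalues

**Lemma 3.1 (Principal eigenvalues).** *For a method of order $p$ and small $\|\mathbf Z\|$, the matrix $M(\mathbf Z)$ has exactly $d$ eigenvalues near $1$. With multiplicities, they are the eigenvalues of a holomorphic $d\times d$ matrix*
$$
R(\mathbf Z)=e^Z+O(\|\mathbf Z\|^{p+1}).
$$

*Proof.* Let $\mathcal P(\mathbf Z)$ be the spectral projector of $M(\mathbf Z)$ for a small fixed circle around $1$. It is holomorphic and has rank $d$. By (2.4), $\mathcal P(0)S(0)=S(0)$, which has rank $d$. Thus the columns of $\mathcal PS$ form a basis of the range of $\mathcal P$, and $\mathcal PS$ has a holomorphic left inverse. Define $R$ by $M\mathcal PS=\mathcal PSR$ and multiply (2.4) by $\mathcal P$. ∎

For the rest of this section, the method is A-stable and has **odd** order $p\ge3$.

For $\mathbf Z\in\mathcal D_d$, the number $1$ is not an eigenvalue of $M(\mathbf Z)$. Indeed, $\det(\zeta I-M)$ has no zeros on $\mathcal D_d$ when $\zeta>1$. By Hurwitz's theorem, $\det(I-M)$ either has no zeros there or vanishes identically. Lemma 3.1 excludes the second case at the tuple
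$$
\mathbf Z_h:=(-hI,\dots,-hI)
$$
with small $h>0$.

### 3.2. A weakly coupled slow mode

Add one row and one column to each matrix:
$$
\widehat Z_\nu=\begin{bmatrix}a_\nu&u_\nu^T\\ v_\nu&Z_\nu\end{bmatrix},\qquad x:=(a_\nu,u_\nu,v_\nu)_{\nu=1}^N,\qquad \mathbf Z\in\mathcal D_d. \tag{3.1}
$$
Let $|x|$ denote the $\ell^1$ norm. At $x=0$, the matrix $M(\widehat{\mathbf Z})$ has the simple eigenvalue $1$, by the preceding observation. The sum $\widehat Z$ has the simple eigenvalue $0$. Denote their continuations by $\lambda(x;\mathbf Z)$ and $\mu(x;\mathbf Z)$. Both are holomorphic near $\{0\}\times\mathcal D_d$.

**Lemma 3.2 (Accuracy next to a stiff block).** *Locally uniformly in $\mathbf Z\in\mathcal D_d$,*
$$
\lambda(x;\mathbf Z)=e^{\mu(x;\mathbf Z)}+O(|x|^{p+1}).
$$

No smallness of $\mathbf Z$ is assumed.

*Proof.* First restrict $x$ to the subspace
$$
\mathcal X=\Bigl\{x:\ \sum_\nu u_\nu=\sum_\nu v_\nu=0\Bigr\}.
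$$
There $\widehat Z$ is block diagonal and $\mu=\sum_\nu a_\nu$. Expand
$$
\mathcal E:=\log\lambda-\mu=\sum_{j\ge1}\mathcal E_j(x;\mathbf Z),
$$
where $\mathcal E_j$ is a homogeneous polynomial of degree $j$ in $x\in\mathcal X$ with coefficients holomorphic on $\mathcal D_d$.

*Step 1: the consequence of order.* Take $\mathbf Z=\mathbf Z_h$ and $|x|\le h$, with $h>0$ small. Then $\widehat Z=\operatorname{diag}(\mu,-NhI)$ and $|\mu+Nh|\ge h$. By Lemma 3.1 and Gershgorin's theorem, exactly one eigenvalue of $M(\widehat{\mathbf Z})$ lies within $Ch^{p+1}$ of $e^\mu$, for a suitable constant $C$. It is simple, so it is holomorphic on the ball $|x|<h$, and it continues $\lambda$. Hence $\mathcal E=O(h^{p+1})$ on this ball. For each fixed $x\in\mathcal X$, Cauchy's estimate gives
$$
\mathcal E_j(x;\mathbf Z_h)=O(h^{p+1-j})\qquad(h\downarrow0). \tag{3.2}
$$

*Step 2: the consequence of stability.* Let $\mathcal X_{\mathbb R}\subset\mathcal X$ be defined by $a_\nu\in i\mathbb R$ and $u_\nu=-\overline{v_\nu}$. For $x\in\mathcal X_{\mathbb R}$, the tuple (3.1) is dissipative and $\mu$ is imaginary. If $x$ is also small, then $Q(\widehat{\mathbf Z})\ne0$, and A-stability gives $|\lambda|\le1$ by continuity. Thus $\operatorname{Re}\mathcal E\le0$.

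We show by induction that $\mathcal E_j\equiv0$ for $j\le p$. Assume this for all lower degrees, and fix $x\in\mathcal X_{\mathbb R}$. Replacing $x$ by $tx$ and letting $t\downarrow0$ gives
$$
\operatorname{Re}\mathcal E_j(x;\mathbf Z)\le0\qquad\text{for all }\mathbf Z\in\mathcal D_d. \tag{3.3}
$$

If $j$ is odd, applying (3.3) to $-x$ shows that the real part vanishes identically.

If $j$ is even, then $j\le p-1$. The function $U(h)=-\operatorname{Re}\mathcal E_j(x;\mathbf Z_h)$ is harmonic and nonnegative for $\operatorname{Re}h>0$. Harnack's inequality gives $U(h)\ge hU(1)$ for $0<h\le1$, whereas (3.2) gives $U(h)=O(h^2)$. So $U(1)=0$, and the left side of (3.3) attains its maximum at an interior point.

In both cases $\mathcal E_j(x;\cdot)$ is constant on $\mathcal D_d$, and (3.2) shows that the constant is zero. Since $\mathcal X=\mathcal X_{\mathbb R}\oplus i\mathcal X_{\mathbb R}$, the polynomial $\mathcal E_j$ vanishes on $\mathcal X$. This proves the lemma for $x\in\mathcal X$.

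*Step 3: general $x$.* Since $Z$ is invertible, there is a similarity $T=I+O(|x|)$ that makes $\widehat Z$ block diagonal. Applying it to every $\widehat Z_\nu$ gives a tuple of the form (3.1) with parameters
$$
x'\in\mathcal X,\qquad |x'|=O(|x|),\qquad \mathbf Z'=\mathbf Z+O(|x|).
$$
The eigenvalues $\lambda$ and $\mu$ are unchanged, so the case already proved applies. ∎

### 3.3. Arbitrary slow modes

The added coordinate can be tuned to resonate with a slow mode of the original system. This transfers the accuracy to that mode.

**Theorem 3.3 (Accuracy on all slow modes).** *Let an A-stable method have odd order $p\ge3$, and let $\mathbf Z_*$ be any dissipative tuple. There is a constant $C$ such that*
$$
|\chi(e^\mu;\mathbf Z)|\le C|\mu|^{p-1} \tag{3.4}
$$
*for every complex tuple $\mathbf Z$ near $\mathbf Z_*$ and every sufficiently small eigenvalue $\mu$ of $Z$.*

*Proof.* In (3.1), put $a_1=z$, $u_1=\varepsilon e_i$, $v_1=\varepsilon e_j$, and set all other border entries to zero. Similarity by $\operatorname{diag}(-1,I)$ shows that $\chi(\zeta;\widehat{\mathbf Z})$ is even in $\varepsilon$. Therefore
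$$
\chi(\zeta;\widehat{\mathbf Z})=\chi_0(\zeta;z)\,\chi(\zeta;\mathbf Z)+\varepsilon^2W_{ij}(\zeta,z;\mathbf Z)+O(\varepsilon^4), \tag{3.5}
$$
where $\chi_0$ is (2.3) for the scalar tuple $(z,0,\dots,0)$. The matrix $W=(W_{ij})$ is polynomial in $\zeta$ and holomorphic for $(z,\mathbf Z)$ near $(0,\mathbf Z_*)$.

Let $\lambda_0(z)$ be the simple root of $\chi_0(\cdot\,;z)$ with $\lambda_0(0)=1$. Then
$$
G(z;\mathbf Z):=-\frac{W(\lambda_0(z),z;\mathbf Z)}{e^z\,\partial_\zeta\chi_0(\lambda_0(z);z)}
$$
is also holomorphic near $(0,\mathbf Z_*)$.

Now fix $\mathbf Z\in\mathcal D_d$ near $\mathbf Z_*$. By a Schur complement, the small eigenvalue of $\widehat Z$ is
$$
z+\varepsilon^2[(zI-Z)^{-1}]_{ij}+O(\varepsilon^4).
$$
Write $\lambda=\lambda_0(z)+\varepsilon^2\lambda_1(z)+O(\varepsilon^4)$. Comparing Taylor coefficients in Lemma 3.2 gives
$$
\lambda_0=e^z+O(z^{p+1}),\qquad \lambda_1=e^z[(zI-Z)^{-1}]_{ij}+O(z^{p-1}).
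$$
Substituting $\zeta=\lambda$ in (3.5) and taking the coefficient of $\varepsilon^2$ gives $\chi(\lambda_0;\mathbf Z)\lambda_1=e^zG_{ij}$. Combining these relations for all $i,j$,
$$
\chi(e^z;\mathbf Z)\,I-(zI-Z)\,G(z;\mathbf Z)=O(z^{p-1}). \tag{3.6}
$$

The left side is holomorphic near $(0,\mathbf Z_*)$. Its coefficients of $z^0,\dots,z^{p-2}$ vanish on the intersection of $\mathcal D_d$ with a ball around $\mathbf Z_*$. That intersection is open and nonempty, so they vanish on the whole ball. Thus (3.6) holds uniformly for all $\mathbf Z$ near $\mathbf Z_*$. Set $z=\mu$ and multiply on the left by a left eigenvector of $Z$ to obtain (3.4). ∎

## 4. Linear Stability Analysis

### 4.1. Counting poles

In the next lemma, $\ell$ plays the role of a stencil width and $\gamma$ that of a Courant number.

**Lemma 4.1 (Accuracy at large Courant number).** *Let $M(w)$ be a rational square matrix function, $Q(w)\not\equiv0$ a rational function, and $\ell\ge0$ an integer. Assume:*

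1. *In $1<|w|<\infty$, the functions $Q$, $QM$ and $Q\det(\zeta I-M)$ have no poles, and $Q$ has at most $k$ zeros, counted with multiplicity.*
2. *$M(w)=O(|w|^\ell)$ as $w\to\infty$.*
3. *$\rho(M(w))\le1$ at all but finitely many points of $|w|=1$.*

*Let $\mu$ be holomorphic in $|w-1|<1$, with $\mu(1)=0$ and*
$$
\operatorname{Re}\mu(w)\ge\gamma\log|w|\quad\text{for }|w|\ge1,\qquad \gamma>\ell+4k(4k+5)^2 .
$$
*Then no eigenvalue $\lambda(w)$ of $M(w)$ that is holomorphic near $1$ satisfies*
$$
\lambda(w)=e^{\mu(w)}+O\bigl((w-1)^{2k+2}\bigr). \tag{4.1}
$$

*Proof. Step 1: a growth bound.* Let $s$ be the size of $M$. The coefficients of $\det(\zeta I-M)$ are rational and bounded on the unit circle, so they have no poles there. At exceptional points of the circle, "eigenvalues" will mean the roots of this continued polynomial.

Let $w_j$ be the zeros of $Q$ in $1<|w|<\infty$, and put
$$
b(w)=\prod_j\frac{w-w_j}{1-\overline{w_j}w}.
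$$
For each $n\ge1$, the function $\operatorname{tr}\bigl[(w^{-\ell}bM)^n\bigr]$ is holomorphic in $|w|\ge1$, including infinity. It is bounded by $s$ on the circle, hence also outside. Bounded power sums force all eigenvalues of $w^{-\ell}bM$ into the closed unit disc. So every eigenvalue $\zeta$ of $M(w)$ satisfies
$$
|\zeta|\le |w|^\ell/|b(w)|\qquad(|w|\ge1,\ b(w)\ne0). \tag{4.2}
$$

Put $\delta=1/(2k+2)$. Among the $k+1$ numbers $\delta,3\delta,\dots,(2k+1)\delta$, choose one, $\tau$, at distance at least $\delta$ from every $|w_j-1|$. Let
$$
\Omega=\{w:\ |w|>1,\ |w-1|<\tau\}.
$$
On the arc $|w-1|=\tau$, $|w|\ge1$, we have $|w|\le2$ and $|w-w_j|\ge\delta$. Hence $|w_j|/|w-w_j|\le1+2/\delta=4k+5$, and
$$
\left|\frac{1-\overline{w_j}w}{w-w_j}\right|^2=1+\frac{(|w|^2-1)(|w_j|^2-1)}{|w-w_j|^2}\le1+8(4k+5)^2\log|w|.
$$
With (4.2), this gives $\log|\zeta|\le\bigl(\ell+4k(4k+5)^2\bigr)\log|w|$ on the arc. Consequently
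$$
|\zeta|\le|e^{\mu(w)}|\ \text{ on }\partial\Omega,\quad\text{with strict inequality where }|w|>1. \tag{4.3}
$$

*Step 2: a global count.* The function
$$
\Phi_t(w)=b(w)\det\bigl(I-t^{-1}e^{-\mu(w)}M(w)\bigr)
$$
is holomorphic near $\overline\Omega$. By (4.3), it has no zeros on $\partial\Omega$ when $|t|>1$. Its number of zeros in $\Omega$ is therefore the same for all $|t|>1$. As $t\to\infty$, it converges uniformly to $b$. So this number is at most $k$.

*Step 3: a local count.* Suppose (4.1) holds. We cannot have $\lambda\equiv e^\mu$, since then $\Phi_1\equiv0$, contradicting the strict inequality in (4.3). Hence
$$
\lambda(w)e^{-\mu(w)}=1+\omega(\log w)^q,\qquad q\ge2k+2,
$$
with $\omega$ holomorphic, $\omega(0)=0$ and $\omega'(0)\ne0$.

Choose $|\beta|<\pi/2$ so that none of the $q$ equally spaced numbers $e^{i(\beta+2\pi j)/q}/\omega'(0)$ is imaginary. At least $\lfloor q/2\rfloor\ge k+1$ of them have positive real part. For small $\varepsilon>0$, put $t=1+\varepsilon e^{i\beta}$, so that $|t|>1$. The equation $\lambda e^{-\mu}=t$ then has at least $k+1$ distinct solutions near $1$ with $\operatorname{Re}\log w>0$. They are zeros of $\Phi_t$ in $\Omega$, contradicting Step 2. ∎

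### 4.2. A transport problem on a ring

Place $N$ unknowns on a ring and assign one edge to each process. With indices modulo $N$, $\alpha=\pi/(4N)$ and $\kappa>0$, let
$$
Z_\nu=\kappa\Bigl(e^{i\alpha}\omega_\nu\, e_{\nu+1}e_\nu^T-e^{-i\alpha}\omega_\nu^{-1}e_\nu e_{\nu+1}^T-\frac{2i\sin\alpha}{N}\,I\Bigr). \tag{4.4}
$$
These matrices are skew-Hermitian when all $|\omega_\nu|=1$. Up to a shift, their sum is the Fourier symbol of centered differences for advection, on a grid whose edges are assigned periodically to the processes.

Similarity by $\operatorname{diag}(t_1,\dots,t_N)$ replaces $\omega_\nu$ by $\omega_\nu t_{\nu+1}/t_\nu$. Up to similarity, the tuple therefore depends only on $w=\prod_\nu\omega_\nu$. Write $\mathbf Z(w)$ for the choice $(\omega_1,\dots,\omega_N)=(1,\dots,1,w)$, and abbreviate $M(w)=M(\mathbf Z(w))$ and $Q(w)=Q(\mathbf Z(w))$.

Omitting any process cuts the ring. This severely restricts how a method can depend on $w$.

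**Lemma 4.2 (Structure on the ring).** *Consider an A-stable method with $k$ coupled stages, and suppose $Q(1)\ne0$. Then $M(w)$ and $Q(w)$ extend from $|w|=1$ to rational functions satisfying assumptions 1–3 of Lemma 4.1, with $\ell$ independent of $\kappa$.*

*Proof.* Let $|w|=1$. The diagonal similarity with $t_1=\dots=t_\nu=1$ and $t_{\nu+1}=\dots=t_N=w$ moves the factor $w$ from edge $N$ to edge $\nu$. In that basis, a subsystem function omitting $\nu$ does not depend on $w$. Each of its entries in the original basis is thus a constant multiple of $w^{-1}$, $1$ or $w$.

It follows that $Q$, $QM$ and $\chi$ are Laurent polynomials in $w$. Their exponents lie in an interval $[-\ell_0,\ell_0]$ that depends only on the method. This gives the absence of poles in assumption 1, and assumption 2 with $\ell=2\ell_0$. Assumption 3 follows from A-stability by continuity wherever $Q(w)\ne0$.

It remains to count the zeros of $Q$. Replace each $Z_\nu$ by $Z_\nu-\varepsilon I$ with $\varepsilon>0$, and call the resulting Laurent polynomial $Q_\varepsilon$. Compute $\det D_i$ in the basis that places $w$ on edge $\nu(i)$. By (2.2) and (4.4),
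$$
D_i=D_i^{(0)}+wD_i^{(+)}+w^{-1}D_i^{(-)},\qquad \operatorname{rank}D_i^{(+)}\le k_i.
$$
So the highest exponent of $w$ in $\det D_i$ is at most $k_i$, and that in $Q_\varepsilon$ is at most $k$.

For $|w|=1$, the shifted tuples form a loop in the convex set $\mathcal D_N$, on which $Q$ has no zeros. Hence $Q_\varepsilon$ has winding number zero on the unit circle. By the argument principle, its number of zeros in $|w|>1$ equals its highest exponent, which is at most $k$. The coefficients of $Q_\varepsilon$ converge to those of $Q\not\equiv0$ as $\varepsilon\to0$. Hurwitz's theorem completes the proof. ∎

### 4.3. The barrier

**Theorem 4.3 (Order barrier).** *No A-stable partitioned method with $k$ coupled stages has order $2k+3$.*

*Proof.* Suppose that such a method exists. Taking all $\omega_\nu=e^\theta$, with $\theta=N^{-1}\log w$, makes the sum of the matrices (4.4) circulant. Its eigenvalues are
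$$
\mu_j(w)=2\kappa\bigl(\sinh(\theta+i\alpha+2\pi ij/N)-i\sin\alpha\bigr),\qquad 0\le j<N.
$$
Put $\mu=\mu_0$. Then $\mu(1)=0$. For $j\ne0$ we have $\mu_j(1)\ne0$, because $2\alpha+2\pi j/N$ is never an odd multiple of $\pi$.

For $|w-1|<1$ we have $|\operatorname{Im}\theta+\alpha|\le3\pi/8$. If also $|w|\ge1$, then
$$
\operatorname{Re}\mu(w)=2\kappa\sinh(\operatorname{Re}\theta)\cos(\operatorname{Im}\theta+\alpha)\ge\frac{\kappa}{2N}\log|w|. \tag{4.5}
$$

Apply Theorem 3.3 with $p=2k+3$ at the dissipative tuple $\mathbf Z(1)$. For every fixed $\kappa>0$, it gives
$$
\chi\bigl(e^{\mu(w)};\mathbf Z(w)\bigr)=O\bigl((w-1)^{2k+2}\bigr). \tag{4.6}
$$
In particular, $\zeta=1$ is a root of $\chi(\cdot\,;\mathbf Z(1))$.

For small $\kappa$, we have $Q(1)\ne0$ and this root is simple. Indeed, by Lemma 3.1, $(R-I)/\kappa$ converges as $\kappa\to0$ to the fixed matrix $Z(1)/\kappa$, which has $0$ as a simple eigenvalue. Thus
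$$
Q(1)\,\partial_\zeta\chi(1;\mathbf Z(1))
$$
is a real-analytic function of $\kappa>0$ that does not vanish identically. Choose $\kappa$ outside its discrete zero set and so large that
$$
\frac{\kappa}{2N}>\ell+4k(4k+5)^2 .
$$
This is possible because $\ell$ does not depend on $\kappa$.

Near $w=1$, the rational extension in Lemma 4.2 agrees with $M(\mathbf Z(w))$, since the two agree on an arc. The simple root continues to a holomorphic eigenvalue $\lambda(w)$, and (4.6) implies (4.1). In view of (4.5), this contradicts Lemma 4.1. ∎

The instability occurs on a fixed, strongly parabolic equation, and reducing the step size does not remove it.

**Corollary 4.4 (Instability for every step size).** *Let a method with $k$ coupled stages have order at least $2k+3$, and let $Q\neq0$ on $\mathcal D_{N+1}$. There are matrices $B_\nu\in\mathbb C^{(N+1)\times(N+1)}$ with positive definite Hermitian parts, and a number $\varrho>1$, with the following property. For*
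$$
u_t=\sum_{\nu=1}^N B_\nu\,\partial_{x_\nu}^2u,\qquad x\in\mathbb R^N,
$$
*partitioned by directions, the $n$-step numerical solution operator has $L^2$ norm at least $\varrho^n$ for all $n$ and all $H>0$.*

*Proof.* The proof of Theorem 4.3 uses stability only in dimensions $N$ and $N+1$. So some $\mathbf Z\in\mathcal D_{N+1}$ has $\varrho:=\rho(M(\mathbf Z))>1$. Put $B_\nu=-Z_\nu$. The symbol of one step is $M(H\xi_1^2Z_1,\dots,H\xi_N^2Z_N)$. It is continuous near $\xi_1=\dots=\xi_N=H^{-1/2}$ and equals $M(\mathbf Z)$ there. ∎

### 4.4. Component partitioning

When a system is partitioned by components, its parts need not be dissipative. The matrix test problem of [16] contains, up to a diagonal similarity, the oscillator
$$
Z_1=\mu\,e_1e_2^T,\qquad Z_2=\mu\,e_2e_1^T,\qquad \mu\in i\mathbb R. \tag{4.7}
$$
Here $N=2$, and we evaluate the subsystem functions as ordinary matrix functions. They are affine in $\mu$ because $Z_\nu^2=0$. Roberts et al. [14] showed that decoupled GARK methods are only conditionally stable on this problem. Lemma 4.1 gives the bound for every $k$.

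**Proposition 4.5 (Component partitioned barrier).** *If a method with $k$ coupled stages satisfies $\rho(M)\le1$ on (4.7) wherever $Q\ne0$, then its order is at most $2k$.*

*Proof.* The pair (4.7) is similar both to $(e_1e_2^T,\mu^2e_2e_1^T)$ and to $(\mu^2e_1e_2^T,e_2e_1^T)$ when $\mu\ne0$. By (2.2), $Q$ is a nonzero polynomial of degree at most $k$ in $\mu^2$. It therefore has at most $k$ zeros with $\operatorname{Re}\mu>0$.

In Lemma 3.1, $(R-I)/\mu$ is holomorphic and has the simple eigenvalues $\pm1$ at $\mu=0$. Hence $M$ has a holomorphic eigenvalue $e^\mu+O(\mu^{p+1})$.

Substitute $\mu=\kappa(w-1)/(w+1)$, with $\kappa$ large and not a zero of $Q$. Lemma 4.1 applies with $\ell=0$ and $\gamma=2\kappa/9$, and gives $p+1<2k+2$. ∎

For $k\ge1$, the $k$-stage Gauss method applied to the whole system attains this bound.

## 5. Methods of Maximal Order

### 5.1. Construction

For $k=0$, Strang splitting is contractive and has order two. Let $k\ge1$. Write $Z=A+B$ in either of two ways:

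- *Multirate infinitesimal form:* $A=Z_1+\dots+Z_{N-1}$ and $B=Z_N$.
- *Fully discrete form:* $A=0$ and $B=Z$.

Fix $\sigma>0$. In both cases $Z+2\sigma B=\sum_\nu c_\nu Z_\nu$ with all $c_\nu>0$. Define the Strang product
$$
K=e^{c_1Z_1/2}\cdots e^{c_{N-1}Z_{N-1}/2}\,e^{c_NZ_N}\,e^{c_{N-1}Z_{N-1}/2}\cdots e^{c_1Z_1/2}.
$$
Any factor $e^X$ may be replaced by $(I-X/2)^{-1}(I+X/2)$. The operator $K$ is decoupled, it is a contraction for dissipative tuples, and
$$
K=e^{Z+2\sigma B}+O(\|\mathbf Z\|^3). \tag{5.1}
$$

Let $P_0,P_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$.

**Definition 5.1 (Methods of maximal order).** The method carries the solution $y_n$ and one auxiliary vector $\eta_n$. It solves
$$
\begin{aligned}
v'&=Av+\sum_{j=0}^{k-1}P_j(\theta)\,BY_j+P_k(\theta)\,g,\qquad v(0)=y_n,\qquad 0\le\theta\le1,\\
Y_j&=\int_0^1P_j\,v\,d\theta\quad(0\le j\le k),\qquad Y_k+\sigma g=\eta_n,
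\end{aligned} \tag{5.2}
$$
and sets
$$
y_{n+1}=v(1),\qquad \eta_{n+1}=K\,(Y_k-\sigma g). \tag{5.3}
$$

By variation of constants, (5.2) is a linear system for $Y_0,\dots,Y_k,g$. Its coefficients involve entire functions of $A$, and $Z_N$ acts only on $Y_0,\dots,Y_{k-1}$. It has the form (2.2), so the method has $k$ coupled stages.

A Galerkin method with $k+1$ coupled stages would impose $g=BY_k$. The vector $\eta_n$ supplies this last relation approximately, by a decoupled computation that cannot add energy.

### 5.2. Stability

**Theorem 5.2 (Contractivity).** *For every $\mathbf Z\in\mathcal D_d$, the system (5.2) is uniquely solvable, and*
$$
\|y_{n+1}\|^2+\frac{\|\eta_{n+1}\|^2}{2\sigma}\le\|y_n\|^2+\frac{\|\eta_n\|^2}{2\sigma}.
$$
*In particular, the method is A-stable.*

*Proof.* Integrate $(\|v\|^2)'$ and use $\|Y_k+\sigma g\|^2-\|Y_k-\sigma g\|^2=4\sigma\operatorname{Re}Y_k^*g$. This gives
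$$
\|v(1)\|^2+\frac{\|Y_k-\sigma g\|^2}{2\sigma}-\|y_n\|^2-\frac{\|\eta_n\|^2}{2\sigma}
=2\int_0^1\operatorname{Re}v^*Av\,d\theta+2\sum_{j<k}\operatorname{Re}Y_j^*BY_j\le0 .
$$
The stated inequality follows from $\|K\|\le1$.

If $y_n=\eta_n=0$, every term in the identity vanishes. Then $Y_k\pm\sigma g=0$, so $Y_k=g=0$. At least one of $A$ and $B$ is strictly dissipative, so the remaining $Y_j$ vanish too. The square system is therefore nonsingular. ∎

### 5.3. Order

**Theorem 5.3 (Order $2k+2$).** *The method (5.2)–(5.3) has order $2k+2$.*

*Proof.* At $\mathbf Z=0$ we have $v(\theta)=y_n+g\int_0^\theta P_k$. Since $\int_0^1P_k=0$, this gives $Y_k=0$ and $g=\eta_n/\sigma$. The system is nonsingular, and $V=\operatorname{diag}(1,-1)$.

Write $h=\|\mathbf Z\|$, and let $M_{ij}$ be the four blocks of $M$. Let $\Pi$ be the orthogonal projection of $L^2(0,1)$ onto polynomials of degree at most $k$. Equation (5.2) reads
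$$
v'=Zv-B(I-\Pi)v+P_k\,(g-BY_k).
$$
Taylor expansion gives $(I-\Pi)e^{(1-\theta)Z}=O(h^{k+1})$ and $\int_0^1P_ke^{(1-\theta)Z}d\theta=O(h^k)$. Variation of constants and orthogonality therefore yield
$$
\|v(1)-e^Zy_n\|\le Ch^{k+2}\|(I-\Pi)v\|_{L^2}+Ch^k\|g-BY_k\|. \tag{5.4}
$$
Taking $y_n=0$ shows that
$$
M_{12}=O(h^k). \tag{5.5}
$$

*Step 1: an approximate starting procedure.* Fix $y$. For small $h$, let $\bar v$ solve
$$
\bar v'=A\bar v+B\Pi\bar v,\qquad \bar v(0)=y.
$$
The difference $\Delta=\bar v-e^{\theta Z}y$ satisfies
$$
\Delta'=A\Delta+B\Pi\Delta-B(I-\Pi)e^{\theta Z}y,\qquad \Delta(0)=0.
$$
Thus $\Delta=O(h^{k+2})$ and $(I-\Pi)\bar v=O(h^{k+1})$. Define $L$ by $Ly=\int_0^1P_k\bar v\,d\theta$. Then
$$
L=\int_0^1P_ke^{\theta Z}\,d\theta+O(h^{k+2}).
$$
The integral is $O(h^k)$ and commutes with $Z$, and $e^Z=I+O(h)$. Hence
$$
L=O(h^k),\qquad Le^Z-e^ZL=O(h^{k+3}). \tag{5.6}
$$

Put $\bar S=(I+\sigma B)L$. For the input $(y,\bar Sy)$, the solution of (5.2) is $v=\bar v$, with $Y_k=Ly$ and $g=BY_k$. By (5.4),
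$$
M_{11}+M_{12}\bar S=e^Z+O(h^{2k+3}). \tag{5.7}
$$
Expanding (5.1) to second order shows that $K(I-\sigma B)=(I+\sigma B)e^Z+O(h^3)$. With (5.6), this gives
$$
M_{21}+M_{22}\bar S=K(I-\sigma B)L=\bar Se^Z+O(h^{k+3}). \tag{5.8}
$$

*Step 2: correction of the starting procedure.* Consider
$$
\mathcal G(X):=M_{21}+M_{22}X-X(M_{11}+M_{12}X).
$$
At $\mathbf Z=0$ we have $\mathcal G(X)=-2X$. The implicit function theorem gives a holomorphic solution $S_2(\mathbf Z)$ of $\mathcal G(S_2)=0$ with $S_2(0)=0$. Its homogeneous terms are determined recursively, and are noncommutative polynomials independent of $d$.

By (5.7) and (5.8), $\mathcal G(\bar S)=O(h^{k+3})$. Hence $S_2-\bar S=O(h^{k+3})$. Using (5.5) and (5.7), we obtain
$$
M\begin{bmatrix}I\\S_2\end{bmatrix}=\begin{bmatrix}I\\S_2\end{bmatrix}(M_{11}+M_{12}S_2)=\begin{bmatrix}I\\S_2\end{bmatrix}e^Z+O(h^{2k+3}).
$$
Truncating $S_2$ at degree $2k+2$ gives (2.4) with $p=2k+2$. ∎

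Theorems 4.3, 5.2 and 5.3 prove Theorem 2.6.

**Example 5.4 (Order four from one backward Euler solve).** Take the fully discrete form with $k=1$ and $\sigma=1/6$, and put $\xi_n=\sqrt3\,\eta_n$. Then
$$
Y_0=y_n+\tfrac12ZY_0-\tfrac{\sqrt3}{6}g,\qquad Y_1=\tfrac{\sqrt3}{6}ZY_0,\qquad g=6(\eta_n-Y_1).
$$
Eliminating $Y_1$ and $g$ leaves
$$
(I-Z)\,Y_0=y_n-\xi_n,\qquad y_{n+1}=Y_0+\xi_n,\qquad \xi_{n+1}=K\,(Y_0-y_n),
$$
where $K$ is one Strang step of length $4H/3$. This method has order four, and $\|y_n\|^2+\|\xi_n\|^2$ is nonincreasing for every dissipative splitting and every $H>0$. By Theorem 4.3, order five is impossible with one coupled stage.

**Remark 5.5 (Nonlinear problems).** The nonlinear order conditions do not lower the barrier if Jacobians may be used. Let $p=2k+2$, and let $S$ be the starting procedure above. Put $\mathbf Z(y)=(Hf_\nu'(y))_\nu$ and $\mathcal S(y)=S(\mathbf Z(y))\,y$. Let $\Psi$ be an explicit Runge–Kutta step of order $p$ for (1.1), with stability polynomial $R_\Psi$. Such steps exist for every $p$, for example by extrapolation [10]. Define
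$$
y^{[n+1]}=M(\mathbf Z(y_n))\,y^{[n]}+\mathcal S(\Psi(y_n))-S(\mathbf Z(y_n))\,R_\Psi(Z(y_n))\,y_n .
$$
On the linear test problem the last two terms cancel, so $M$ and $k$ are unchanged. For smooth $f_\nu$, (2.4) shows that the input $\mathcal S(y)$ produces $\mathcal S(\Psi(y))+O(H^{p+1})$. This linearly implicit method therefore has classical order $2k+2$ for (1.1).

## 6. Conclusions and Future Work

The attainable order of an A-stable partitioned method is determined by its number $k$ of fully coupled implicit stages. Work on proper subsystems raises the Daniel–Moore bound from $2k$ to $2k+2$. For $k\ge1$, one Strang step and one stored vector already realize the whole gain. Further substeps, further memory, and exact integration of any $N-1$ processes together give no more. In particular, no choice of coefficients makes a decoupled MRI-GARK method of order three or higher A-stable in the sense of Definition 2.5.

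The results concern classical order and linear stability for all dissipative splittings. They give no stiffness-independent error bounds, and the barrier makes no claim when the operators are restricted to smaller sectors.

Two questions remain. For one-step methods with $k\ge1$, the maximal order lies between $2k$ and $2k+2$, and we have not determined it. The optimal methods of Section 5 have the parasitic eigenvalue $-1$ at $\mathbf Z=0$, and variants that damp this mode would be preferable in computations.
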